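\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\nZ}{\mathbb{Z}}
\newcommand{\nC}{\mathbb{C}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\tB}{\tilde{B}}
\newcommand{\tG}{\tilde{G}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of affine cellularity]{An elementary proof of affine cellularity for affine Hecke algebras of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, from the defining relations, that the affine Hecke algebras of types $\tB_2$ and $\tG_2$ are affine cellular. It applies to all parameters, generic or not.
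\end{abstract}

\maketitle

\section{Introduction}

The cellular algebras of Graham and Lehrer \cite{GL} are filtered by ideals whose subquotients are matrix rings with a twisted product, and their simple modules can be read off from this filtration. Koenig and Xi \cite{KX} carried the idea over to algebras of infinite rank by letting the matrices have entries in finitely generated commutative algebras. They called the resulting algebras affine cellular, and proved that the extended affine Hecke algebras of type $A$ are among them.

Guilhot and Miemietz \cite{GM} proved affine cellularity in rank two, that is, in types $\tB_2$ and $\tG_2$, over $\nC[v,v^{-1}]$ and for generic parameters. Their proof starts from the partitions into Kazhdan-Lusztig cells, obtained with computer assistance in \cite{G1}. It inspects these in fourteen regions of parameters, and it uses generalised induction of cells and further explicit computations, some in GAP. Later Guilhot \cite{G2} treated the lowest two-sided ideal in every rank. In rank two, Xie \cite{Xie} factorised the Kazhdan-Lusztig basis, and Guilhot and Parkinson \cite{GP1,GP2} proved Lusztig's conjectures. These last three papers rest on the same partitions into cells.

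Here we prove the following theorem without Kazhdan-Lusztig theory, without a computer, and without distinguishing regions of parameters.

\begin{Th}\label{main}
Let $\cH$ be the Hecke algebra of type $\tB_2$ or $\tG_2$ over a principal ideal domain $k$, with quadratic relations $(T_s-p_s)(T_s-q_s)=0$, where $p_s,q_s$ are any units of $k$ depending only on the conjugacy class of $s$. Then $\cH$ is affine cellular with respect to the involution $T_w\mapsto T_{w^{-1}}$.
\end{Th}

Theorem 1.1 of \cite{GM} is the case $k=\nC[v,v^{-1}]$, $q_s=v^{L(s)}$, $p_s=-v^{-L(s)}$, with $L$ a generic weight function. The non-extended group of type $\tA_2$ is not treated in \cite{GM}, and it cannot be added: we show in the Appendix that its Hecke algebra is not affine cellular.

To prove Theorem \ref{main} we write down a family of elements of cellular shape and check from the relations that it spans. When the parameters are indeterminates the algebra is graded, so a count of degrees shows that the family is a basis. We then specialise. The only outside facts needed are the standard basis of a Hecke algebra and Bott's formula for the Poincar\'e series of an affine Weyl group. The resulting chain of ideals is given by the same formulas for all parameters. We make no claim that it agrees with the chain used in \cite{GM}, which comes from the two-sided cells and varies with $L$.

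Several ideas are borrowed. The shape of our basis, the relation $Pc=cP^\flat$ and the lists of words $X,Y$ below are modelled on the description of cells in \cite{GM} for large $L(s_1)$, although no result of that paper is used. Kleshchev, Loubert and Miemietz \cite{KLM} proved linear independence of an affine cellular basis by a graded dimension count, for Khovanov-Lauda-Rouquier algebras. The commutativity argument in Proposition \ref{criterion} is Gelfand's trick.

\section{Affine cellular algebras}

In this section $k$ is a commutative ring and $A$ is a unital $k$-algebra with an involution $\flat$, meaning a $k$-linear anti-automorphism whose square is the identity. Elements fixed by $\flat$ are called \emph{symmetric}. For a family $X$ in $A$ and a $k$-submodule $M$ we write $XM=\sum_{\xi\in X}\xi M$. Products of families are indexed by the product of the index sets.

\begin{Def}[{\cite[Definition 2.1]{KX}}]
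Let $B$ be a finitely generated commutative $k$-algebra with an involution $\nu$, and let $V$ be a free $k$-module of finite rank. Suppose that $\Delta=V\otimes_kB$ has a left action of $A$ commuting with the right action of $B$. Using $\flat$ and the exchange of tensor factors, turn it into a right action of $A$ on $\Delta'=B\otimes_kV$. A $\flat$-stable ideal of $A$ is an \emph{affine cell ideal} if, for some such data, it is isomorphic as a bimodule to $\Delta\otimes_B\Delta'=V\otimes_kB\otimes_kV$, with $\flat$ corresponding to $\xi\otimes\tau\otimes\eta\mapsto\eta\otimes\nu(\tau)\otimes\xi$.

The algebra $A$ is \emph{affine cellular} if it is a direct sum of $\flat$-stable $k$-submodules $J'_1,\dots,J'_r$ such that each $J_l=J'_1\oplus\dots\oplus J'_l$ is an ideal and $J_l/J_{l-1}$ is an affine cell ideal of $A/J_{l-1}$.
\end{Def}

We shall always take $\nu=\mathrm{id}$. The next definition collects the spanning statements that have to be checked.

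\begin{Def}
Let $J$ be a $\flat$-stable ideal of $A$. Let $c\in A$, let $\cT\ni1$ be a family in $A$ generating a finitely generated subalgebra $D$, and let $X$ be a finite non-empty family in $A$. We call $(c,\cT,X)$ a \emph{layer from $J$ to $J+AcA$} if
\begin{enumerate}
\item[(L1)] $\tau c$ is symmetric for every $\tau\in\cT$;
\item[(L2)] $Dc$ is spanned by $\cT c$ modulo $J$;
\item[(L3)] $Ac\subseteq XDc+J$.
\end{enumerate}
The \emph{elements} of the layer are the products $\xi\tau c\,\eta^\flat$, indexed by $(\xi,\tau,\eta)\in X\times\cT\times X$.
\end{Def}

\begin{Prop}\label{criterion}
Let $0=J_0\subseteq\dots\subseteq J_r$ be ideals, with a layer from $J_{l-1}$ to $J_l$ for each $l$. Then the elements of these layers span $J_r$. If they form a basis of $A$, then $A$ is affine cellular.
\end{Prop}

\begin{proof}
Take the $l$-th layer $(c,\cT,X)$ and compute in $A/J_{l-1}$. By (L1) and (L2) we have $\tau c=c\tau^\flat$ for all $\tau\in D$. Applying $\flat$ to (L3) gives $cA=\sum_\eta Dc\,\eta^\flat$, and therefore $AcA=\sum_{\xi,\eta}\xi Dc\,\eta^\flat$. By induction, the elements of the first $l$ layers span $J_l$.

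Now assume that the elements of all the layers form a basis of $A$. Those of the $l$-th layer span a submodule $J_l'$, which is $\flat$-stable by (L1), and they give a basis of $J_l/J_{l-1}$. We compute in $A/J_{l-1}$ again. For $\tau,\tau'\in D$ we have
\[
\tau\tau'c=c\,\tau'^\flat\tau^\flat=\tau'c\,\tau^\flat=\tau'\tau c.
\]
So $\{\tau\in D\mid\tau c=0\}$ is a two-sided ideal of $D$, and the quotient $B$ is commutative and spanned by $\cT$. Let $V$ be free on $X$. The map
\[
\Phi:V\otimes B\otimes V\longrightarrow AcA,\qquad \xi\otimes\tau\otimes\eta\longmapsto\xi\tau c\,\eta^\flat,
\]
takes a spanning family to a basis and is thus bijective. Hence the surjection $\Delta=V\otimes B\to Ac$, $\xi\otimes\tau\mapsto\xi\tau c$, is also bijective, and it makes $\Delta$ a left $A$-module. The right action of $\tau\in B$ on $\Delta$ becomes right multiplication by $\tau^\flat$, so it commutes with the action of $A$. Finally, $\Phi$ is left $A$-linear and carries the exchange of $\xi$ and $\eta$ to $\flat$, so it is right $A$-linear as well.
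\end{proof}

If $x^2=\sigma x-\pi$ with $\sigma,\pi\in k$, then for every $y\in A$ we have the commutator identities
\begin{equation}\label{rules}
[x,xy+yx]=[x^2,y]=\sigma[x,y],\qquad [x,xyx]=x^2yx-xyx^2=\pi[x,y].
\end{equation}
The first of them allows us to construct layers two at a time.

\begin{Lem}\label{two}
Let $J$ be a $\flat$-stable ideal. Let $c,x,y\in A$ be such that $c$, $xc$, $yc$ are symmetric and $(x-p)(x-q)=0$, where $p,q\in k$. Let $E$ be the subalgebra generated by $x$ and $y$, and assume that $Ac\subseteq XEc+J$ for a finite non-empty family $X$. Given $\lambda\in k$, put
\[
e=x-p,\qquad Q=y^2-\lambda y,\qquad Z=xy+yx-(p+q)y-\lambda x.
\]
In each of the following cases, the two triples are successive layers from $J$ to $J+AcA$.
\begin{enumerate}
\item If $J=0$ and $[Q,x]Ec=0$: \ $(ec,\{Z^iQ^j\}_{i,j\ge0},X\{1,y\})$ and $(c,\{y^i\}_{i\ge0},X)$.
\item If $Q$ acts on $(Ec+J)/J$ as a scalar: \ $(ec,\{Z^i\}_{i\ge0},X\{1,y\})$ and $(c,\{1,y\},X)$.
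\end{enumerate}
\end{Lem}

\begin{proof}
We have $[x,Z]=0$ by \eqref{rules}, and $[y,Z]=[Q,x]$. So in both cases $Z$ and $Q$ commute with $E$ as operators on $(Ec+J)/J$. This gives (L2). Since $cx^\flat=xc$ and $cy^\flat=yc$, the involution sends $wc$ to $w'c$ whenever $w$ is a word in $x,y$ and $w'$ is its reverse. The expressions $e,Q,Z,y^i$ are unchanged by reversal, $Z$ commutes with $e$, and in case (1) the operators $e,Q,Z$ commute on $Ec$. This gives (L1).

The identities
\[
y^2=Q+\lambda y,\qquad xe=qe,\qquad xye=(Z+py+\lambda q)e
\]
show that $\{1,y\}\,k[Z,Q]\,ec+J$ is stable under $E$, so it equals $Eec+J$. As $Aec=Ace^\flat\subseteq XEec+J$, the first triple satisfies (L3). For the second, $ey^ic=ec(y^\flat)^i$ lies in $AecA$. Hence $k[y]c+AecA$ is stable under $E$ and contains $Ec$.
\end{proof}

\section{Hecke algebras of rank two}

\subsection{The generic algebra and its grading}
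Let $W$ be the Coxeter group on $s_1,s_2,s_3$ in which $s_1s_3$, $s_1s_2$, $s_2s_3$ have orders $2,h,m$. Here $(h,m)=(4,4)$ in type $\tB_2$ and $(h,m)=(6,3)$ in type $\tG_2$. Let $R$ be the polynomial ring over $\nZ$ in $p_i,q_i$ $(i=1,2,3)$, where $p_2=p_3$ and $q_2=q_3$ in type $\tG_2$. The generic Hecke algebra $\bH$ is generated over $R$ by $T_1,T_2,T_3$, subject to the braid relations and to $(T_i-p_i)(T_i-q_i)=0$. It has the basis $\{T_w\mid w\in W\}$ \cite[\S7.1]{Hum} and the involution $T_w^\flat=T_{w^{-1}}$. The algebra of Theorem \ref{main} is $\cH=k\otimes_R\bH$.

Give $T_i$, $p_i$ and $q_i$ degree one. The relations are homogeneous, so $\bH$ is graded, and $T_w$ has degree $\ell(w)$. By the \emph{series} of a family of homogeneous elements we mean the sum of $t^{\deg}$ over the family. Write $[j]=1+t+\dots+t^{j-1}$. The finite Weyl group has exponents $1$ and $h-1$, so Bott's formula (\cite{Bott}, \cite[\S8.9]{Hum}) reads
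\begin{equation}\label{bott}
W(t):=\sum_{w\in W}t^{\ell(w)}=\frac{[2][h]}{(1-t)(1-t^{h-1})}.
\end{equation}

\begin{Lem}\label{count}
A homogeneous family which spans $\bH$ over $R$ and has series $W(t)$ is a basis.
\end{Lem}

\begin{proof}
The free graded $R$-module on the family maps onto $\bH$. In each degree this map is a surjection between free abelian groups of the same finite rank, hence a bijection.
\end{proof}

\subsection{Two consequences of the braid relations}
We use the symmetric generators
\[
a=T_1-p_1,\qquad b=T_2,\qquad g=T_3,
\]
and write $\bH'$ for the parabolic subalgebra generated by $b$ and $g$. With $\alpha=q_1-p_1$, $\sigma=p_2+q_2$ and $\pi=p_2q_2$ we have
\[
a^2=\alpha a,\qquad b^2=\sigma b-\pi,\qquad ag=ga.
\]
Put $\beta=2p_1\sigma$ and define the following data.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|}\hline
 & \tB_2 & \tG_2\\ \hline
u & b & bab+\beta b\\
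\gamma & p_1\sigma & p_1^2\sigma^2-p_1q_1\pi\\
\mu & 0 & \beta\pi\\
U & abgb & ab\\
X & 1,\ g,\ bg,\ gbg & 1,\ g,\ bg,\ abg,\ babg,\ gbabg\\
Y & 1,\ b,\ gb,\ bgb & 1,\ b,\ gb\\ \hline
\end{array}
\]
In type $\tB_2$ the element $U$ commutes with $g$, because $a$ and $bgb$ do. In both types we set
\[
d=au+\gamma,\qquad c=da,\qquad P=dg.
\]
The element $c=aua+\gamma a$ is symmetric, and both $c$ and $P$ are homogeneous of degree $h-1$.

\begin{Lem}\label{commute}
The elements $c$ and $gug-\mu g$ commute with $b$.
\end{Lem}

\begin{proof}
Write $y\sim y'$ if $y-y'$ commutes with $b$. By \eqref{rules} we have $by+yb\sim\sigma y$ and $byb\sim\pi y$ for all $y$. In type $\tB_2$ the braid relations give $gbg\sim0$ and
\[
0\sim T_1bT_1=aba+p_1(ab+ba)+p_1^2b\sim c.
\]
In type $\tG_2$ they give
\begin{align*}
0\sim T_1bT_1bT_1&=ababa+p_1(baba+abab+ab^2a)+p_1^2(b^2a+ab^2+bab)+p_1^3b^2\\
&\sim ababa+p_1(2\sigma\,aba-\pi\alpha\,a)+p_1^2(\sigma^2-\pi)a=c.
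\end{align*}
They also give $gbg=bgb\sim\pi g$ and $b\cdot gbabg=gbgabg=gbagbg=gbabg\cdot b$. Hence $gug\sim\beta\pi g$.
\end{proof}

\begin{Lem}\label{closure}
Let $M\subseteq\bH$ be an $R$-submodule stable under left multiplication by $a$, $g$, $ab$ and $U$. Then $\bH M=\bH'M=YM$.
\end{Lem}

\begin{proof}
The algebra $\bH'$ is spanned by $Y\cup Yg$, so $\bH'M=YM$. This module is stable under $b$ and $g$. It is stable under $a$ because $aY\subseteq\{a,\ ab,\ g\cdot ab,\ U\}$.
\end{proof}

\section{Main result}

We refine the chain $0\subseteq\bH c\bH\subseteq\bH a\bH\subseteq\bH$ into layers.

\subsection{The ideal generated by $c$}
Let $E$ be the subalgebra generated by $b$ and $P$, and let $N=Ec$. Put $\lambda=\gamma(p_3+q_3)+\mu\alpha$, which is homogeneous of degree $h-1$.

\begin{Prop}\label{P}
\begin{enumerate}
\item The elements $bc$ and $Pc$ are symmetric.
\item The operators $P^2-\lambda P$ and $b$ commute on $N$.
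\item We have $\bH c=XN$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) We have $bc=cb$ by Lemma \ref{commute}. Since $c=ad^\flat$, we have $Pc=d(ga)d^\flat$, and $ga$ is symmetric.

It follows from (1) that $N\subseteq c\bH\subseteq a\bH$. Thus $a$ acts on $N$ as the scalar $\alpha$, and $d$ acts on $N$ as a polynomial in $b$.

(2) Using $dga=cg=Pa$ and the quadratic relation for $g$, we get
\[
P^2=dg(au+\gamma)g=c\,gug+\gamma dg^2=c(gug-\mu g)+\mu Pa+\gamma(p_3+q_3)P-\gamma p_3q_3d.
\]
So $P^2-\lambda P$ acts on $N$ as $c(gug-\mu g)$ plus a polynomial in $b$. Now apply Lemma \ref{commute}.

(3) We apply Lemma \ref{closure} to a module $M$ with $c\in M\subseteq\bH c$.

In type $\tB_2$ take $M=N+gN$, which is stable under $a$ and $g$. It is stable under $ab$ because $abg=P-\gamma g$. It is stable under $U$ because $UN\subseteq abgN\subseteq M$ and $Ug=gU$. Therefore $\bH c=\bH'M=\bH'N$. This equals $XN$, since $X\cup Xb$ spans $\bH'$.

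In type $\tG_2$ we have $\bH'N=N+gN+bgN$. Take
\[
M=\bH'N+a\bH'N=\bH'N+abgN.
\]
The first expression shows that $M$ is stable under $a$ and $g$ and contains $ab\bH'N$. As $ab\cdot abg=P-\beta\,abg-\gamma g$, the second then shows that $M$ is stable under $ab=U$. Therefore $\bH c=YM=\bH'N+Y\,abgN=XN$.
\end{proof}

Lemma \ref{two}(1), with $x=b$ and $y=P$, now provides two layers from $0$ to $\bH c\bH$:
\begin{equation}\label{low}
\big((b-p_2)c,\ \{Z^iQ^j\},\ X\{1,P\}\big),\qquad \big(c,\ \{P^i\},\ X\big).
\end{equation}
Here $Z$ and $Q$ are homogeneous of degrees $h$ and $2h-2$.

\subsection{The ideal generated by $a$}
Let $J=\bH c\bH$, and let $F$ be the subalgebra generated by $g$ and $U$. The elements $ga$ and $Ua$ are symmetric, so $Fa\subseteq a\bH$. Hence $a$ acts on $Fa$ as a scalar, and $dFa\subseteq c\bH\subseteq J$. The element $ab$ equals $d-\gamma$ in type $\tB_2$ and $U$ in type $\tG_2$. So Lemma \ref{closure} applies to $M=Fa+J$, and it gives
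\[
\bH a\subseteq YFa+J.
\]

In type $\tB_2$ the algebra $F$ is commutative. Since $\flat$ acts on $Fa$ by reversing words in $g$ and $U$, all elements of $Fa$ are symmetric. Thus
\begin{equation}\label{midB}
\big(a,\ \{U^i,U^ig\}_{i\ge0},\ Y\big)
\end{equation}
is a layer from $J$ to $\bH a\bH$.

In type $\tG_2$ the element $U^2+\beta U=d-\gamma$ acts on $(Fa+J)/J$ as $-\gamma$. Lemma \ref{two}(2), with $a$ in place of $c$ and with $x=g$, $y=U$, $\lambda=-\beta$, provides two layers from $J$ to $\bH a\bH$:
\begin{equation}\label{midG}
\big((g-p_3)a,\ \{Z_1^i\},\ Y\{1,U\}\big),\qquad\big(a,\ \{1,U\},\ Y\big).
\end{equation}
Here $Z_1=gU+Ug-\sigma U+\beta g$ is homogeneous of degree $3$.

\subsection{Linear independence}

\begin{Prop}\label{basis}
The elements of the above layers, together with the standard basis of $\bH'$, form an $R$-basis of $\bH$.
\end{Prop}

\begin{proof}
This family is homogeneous, and by Proposition \ref{criterion} it spans $\bH a\bH+\bH'=\bH$. By Lemma \ref{count} it is enough to compute its series. The families $X$ and $Y$ have series $[h]$ and $[m]$, and the basis of $\bH'$ has series $[2][m]$. With $n=h-1$, the layers \eqref{low} contribute
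\[
\frac{t^h(1+t^n)^2[h]^2}{(1-t^h)(1-t^{2n})}+\frac{t^n[h]^2}{1-t^n}
=\frac{t^n[h]^2\big(t(1+t^n)+1-t^h\big)}{(1-t^h)(1-t^n)}=t^nW(t).
\]
In type $\tB_2$ the rest of the family contributes
\[
\frac{t[2][4]^2}{1-t^4}+[2][4]=\frac{[2][4]}{1-t},
\]
and in type $\tG_2$ it contributes
\[
\frac{t^2(1+t^2)^2[3]^2}{1-t^3}+t(1+t^2)[3]^2+[2][3]
=\frac{t(1+t^2)[2][3]}{1-t}+[2][3]=\frac{[2][6]}{1-t}.
\]
By \eqref{bott} this is $(1-t^n)W(t)$ in both types. The total is $W(t)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Bases and conditions (L1)--(L3) are preserved under the specialisation $R\to k$, and we keep the same names for the images of our elements. Thus $\cH=\cH a\cH\oplus\cH'$, where $\cH'=k\otimes_R\bH'$, and we have layers from $0$ to $\cH a\cH$ whose elements form a basis of that ideal. Layers of $\cH'$ from $0$ to $\cH'$ are also layers of $\cH$ from $\cH a\cH$ to $\cH$. By Proposition \ref{criterion} it remains to find such layers whose elements form a basis of $\cH'$. This algebra, of finite type $B_2$ or $A_2$, is well known to be cellular \cite{GL}; we give the layers directly.

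Put $e=b-p_2$ and $f=g-p_3$, so that $e^2\in ke$ and $f^2\in kf$. In type $\tB_2$ let
\[
c'=fbf+p_3\sigma f,\qquad \cT=\{1,b\}.
\]
Then $c'$ commutes with $b$, by Lemma \ref{commute} with $s_1$ and $s_3$ exchanged. In type $\tG_2$ let
\[
c'=fef+\pi f=efe+\pi e,\qquad\cT=\{1\},
\]
where the second equality is the relation $gbg=bgb$ written out. We claim that
\[
(c',\cT,\{1\}),\qquad(f,\{1\},\{1,b\}),\qquad(1,\cT,\{1\})
\]
are successive layers of $\cH'$. For the first, the span of $\cT c'$ is a left ideal consisting of symmetric elements: we have $fc'\in kc'$, and either $bc'=c'b$ or $ec'\in kc'$ according to the type. For the second, $kf+kbf$ is a left ideal modulo $\cH'c'\cH'$, because $fbf\in c'+kf$. For the third, $\cH'/\cH'f\cH'$ is spanned by $1$ and $b$; in type $\tG_2$ we have $\pi e=0$ in this quotient, so $b=p_2$ there because $\pi$ is a unit.

These layers have $2+4+2=8$ elements in type $\tB_2$ and $1+4+1=6$ in type $\tG_2$. Their elements span the free module $\cH'$ of rank $2m$, so they form a basis of it. \qed

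\section{Examples}

The proof of Proposition \ref{criterion} identifies the cell data: $V$ is free on the third entry of a layer, and $B$ has the second entry as a basis. Writing $k_i=k[z]/\big((z-p_i)(z-q_i)\big)$, we obtain the following, starting from the lowest ideal.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|cc|c|c|c|c|c|c|c|}\hline
\tB_2 & \operatorname{rank}V & 8&4&4&1&2&1&\\
 & B & k[t_1,t_2]&k[t]&k_3[t]&k_2&k&k_2&\\ \hline
\tG_2 & \operatorname{rank}V & 12&6&6&3&1&2&1\\
 & B & k[t_1,t_2]&k[t]&k[t]&k[z]/(z^2+\beta z+\gamma)&k&k&k\\ \hline
\end{array}
\]
In type $\tG_2$ the ranks are the numbers of left cells in the seven two-sided cells pictured in \cite[Section 5]{GM} for $L(s_1)>2L(s_2)$. In the normalisation $p_iq_i=-1$ of that paper, $z^2+\beta z+\gamma=(z+p_1\sigma)^2-1$, so the fourth algebra is the algebra $k[t]/(t^2-1)$ found there.

\appendix

\section{The other groups of rank two}

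Nothing in this appendix is used in the proof of Theorem \ref{main}. The following result shows that in type $\tA_2$ one has to pass to the extended group, as is done in \cite{KX}.

\begin{Prop}
The Hecke algebra over $\nC[v,v^{-1}]$ of the Coxeter group of type $\tA_2$ is not affine cellular, for any involution.
\end{Prop}

\begin{proof}
Suppose that it is. The first non-zero ideal of the chain is a direct summand over $\nC[v,v^{-1}]$. Setting $v=1$ therefore gives a non-zero affine cell ideal $J\cong\Delta\otimes_B\Delta'$ of $A=\nC[\Lambda\rtimes S_3]$, where $\Lambda$ is the root lattice. Let $\cO=\nC[\Lambda]$ and $\cZ=\cO^{S_3}$, and let $K$ be the fraction field of $\cZ$. The ring $\cZ$ is a normal domain of dimension two, it is central in $A$, and $A$ is finitely generated and torsion-free over it. By Galois theory $K\otimes_\cZ A\cong M_6(K)$, so $K\otimes_\cZ J=K\otimes_\cZ A$.

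Identify $J$ with $M_n(B)$, where $n=\operatorname{rank}V$. Elements of $A$ then act on the left and on the right through multiplication by matrices over $B$. For an element of $\cZ$ the two actions agree, so its matrix is a scalar in $B$. Conversely, an element of $B$ acts on $J$ as a bimodule endomorphism, hence as an element of $K$. This element preserves the finitely generated $\cZ$-module $J$, so it lies in $\cZ$ by normality. Both rings act faithfully on $J$. Thus $B=\cZ$, and comparing ranks gives $n=6$.

So $\Delta$ is an $\cO$-module which is free of rank $6$ over $\cZ$. A normal domain of dimension two is Cohen-Macaulay \cite[Theorem 23.8]{Mat}. Hence $\Delta$ is a maximal Cohen-Macaulay module over the regular ring $\cO$, and it is projective by the Auslander-Buchsbaum formula \cite[Theorem 19.1]{Mat}. It has rank one and $\cO$ is factorial, so $\Delta\cong\cO$. Therefore $\cO$ is free over $\cZ$, and $\cZ$ is regular because regularity descends along flat local homomorphisms \cite[Theorem 23.7]{Mat}.

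Now let $\omega$ be a primitive cube root of unity, and consider the character of $\Lambda$ which takes both simple roots to $\omega$. Its stabiliser in $S_3$ has order three and acts on the tangent space of $\operatorname{Spec}\cO$ with eigenvalues $\omega,\omega^{-1}$. The corresponding completed local ring of $\cZ$ is $\nC[[x^3,xy,y^3]]$, which is not regular. This is a contradiction.
\end{proof}

\begin{Rem}
The reducible type $\tA_1\times\tA_1$ is covered by our method. In type $\tA_1$, apply Lemma \ref{two}(2) with $J=0$, $c=1$, $x=T_1$, $y=T_2$, $\lambda=p_2+q_2$ and $X=\{1\}$. The two layers have total series $t(1+t)^2/(1-t^2)+1+t=(1+t)/(1-t)$. This is the Poincar\'e series of the infinite dihedral group, so their elements form a basis, as in Lemma \ref{count}. The tensor products of the layers of the two factors, in lexicographic order, then satisfy Proposition \ref{criterion}.
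\end{Rem}

\end{document}
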